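\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,makecell}
\usepackage[margin=1in]{geometry}

\newcommand{\HVT}{\mathsf{HVT}}
\newcommand{\key}{\mathsf{key}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\rect}{\mathsf{rect}}
\newcommand{\mc}[1]{\makecell[lb]{#1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Uncrowding hook-valued tableaux onto Demazure crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pan, Pappe, Poh and Schilling proved that the uncrowding of hook-valued tableaux commutes with the
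crystal operators. We prove that it also respects Demazure crystals. We extend the right key to
hook-valued tableaux and show that the key of a tableau is determined by its recording tableau and
the right key of its insertion tableau. For every skew shape and every bound on the key, the tableaux
obeying the bound form a disjoint union of Demazure crystals, which we compute by a sorting rule. As an
application, we expand the flagged refined canonical Grothendieck polynomials positively in key
polynomials. We also determine exactly when the tableaux generating a Lascoux polynomial form a
disjoint union of Demazure crystals.
\end{abstract}

\maketitle

\section{Introduction}

Hook-valued tableaux were introduced by Yeliussizov~\cite{Yel}. They combine two models from the
$K$-theory of the Grassmannian, the set-valued tableaux of Buch~\cite{Buch} and the multiset-valued
tableaux of Lam and Pylyavskyy~\cite{LP}. For a skew shape $\lambda/\mu$ and a flag
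$b=(b_1\le b_2\le\cdots)$, Hwang, Jang, Kim, Song and Song~\cite{HJKSS} defined, up to the sign of
$\beta$, the \emph{flagged refined canonical Grothendieck polynomial}
\begin{equation}\label{eq.G}
 G^b_{\lambda/\mu}(x;\alpha,\beta)=\sum_T x^{\wt(T)}\prod_j\alpha_j^{a_j(T)}\prod_r\beta_r^{m_r(T)}.
\end{equation}
The sum is over the hook-valued tableaux of shape $\lambda/\mu$ whose entries in row $r$ are at most
$b_r$. Here $a_j(T)$ is the number of arm entries in column $j$ and $m_r(T)$ is the number of leg
entries in row $r$.

Hawkes and Scrimshaw~\cite{HS} constructed a crystal on hook-valued tableaux, extending the crystal on
set-valued tableaux of Monical, Pechenik and Scrimshaw~\cite{MPS}. Pan, Pappe, Poh and
Schilling~\cite{PPPS} then defined uncrowding algorithms for arms and for legs, and their main theorem
states that uncrowding commutes with the crystal operators. It thus identifies each connected
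component with a crystal $B(\nu)$ of semistandard tableaux. Jang, Kim, Pan, Pappe and
Schilling~\cite{JKPPS} compared the two orders in which arms and legs can be uncrowded, and described
the recording tableaux that occur. All of these results concern whole components. They give the Schur
expansion of~\eqref{eq.G} when the shape is straight and the flag is constant.

For other flags, \eqref{eq.G} need not be symmetric. The natural substitutes for $B(\nu)$ and $s_\nu$
are then the Demazure crystals $B_\gamma\subseteq B(\nu)$ and their characters, the key polynomials
$\kappa_\gamma$. Reiner and Shimozono~\cite{RS} expanded flagged skew Schur polynomials in key
polynomials, and the crystal version of their theorem appears in~\cite{KRSV}. Kundu extended it to
flagged set-valued tableaux~\cite{Kundu1} and flagged set-valued reverse plane
partitions~\cite{Kundu2}. The method there is to cut a tableau into its rows, which embeds the crystal
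into a crystal of ordinary skew tableaux. This does not work for hook-valued tableaux, because the
crystal operators carry arm entries between rows and leg entries between columns. Nor does uncrowding
preserve the Knuth class of the column reading word~\cite[Remark~3.11]{PPPS}.

In this paper, we strengthen the theorem of~\cite{PPPS} from components to Demazure crystals. We define
the \emph{key} of a hook-valued tableau (Definition~\ref{def.key}), which for a semistandard tableau
amounts to the right key of Lascoux and Sch\"utzenberger~\cite{LS}. If $T$ uncrowds to $(P,Q)$, then
the key of $T$ is an explicit function of $Q$ and the right key of $P$. For an \emph{arbitrary} upper
bound on the key, the tableaux of a component that obey the bound, if there are any, are mapped by
uncrowding onto a single Demazure crystal. This crystal is found by letting the cells of $Q$ sort the
bound (Theorem~\ref{thm.main}). The latter result extends to all skew shapes (Theorem~\ref{thm.skew}).
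Flags are special bounds, so we obtain a positive key expansion of~\eqref{eq.G}
(Corollary~\ref{cor.flag}). The case $\alpha=0$ recovers the key positivity proved in~\cite{Kundu1}.
Our proofs use the theorem of~\cite{PPPS} as an input.

Yu~\cite{Yu} defined a different key on set-valued tableaux, whose bounded sets generate the Lascoux
polynomials. It is natural to ask for the same theorem with that key. We show that it holds exactly for
the compositions that avoid the pattern $102$ (Theorem~\ref{thm.lascoux}).

Section~\ref{sec.hvt} recalls hook-valued tableaux, Demazure crystals and uncrowding. In
Section~\ref{sec.keys}, we define keys, follow them through leg and arm insertions, and prove the main
theorem. Section~\ref{sec.app} contains the applications to flags and to Lascoux polynomials.

\section{Hook-valued tableaux}\label{sec.hvt}

We use French notation, and $(r,j)$ is the cell in row $r$ and column $j$. The conjugate of a partition
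$\nu$ is $\nu'$. Unless stated otherwise, all entries lie in $\{1,\dots,n\}$. We use the basic
properties of Knuth equivalence and column insertion from~\cite{Fulton}.

\subsection{Hook-valued tableaux and their crystal}\label{sec.crystal}

A \emph{hook} consists of a \emph{hook entry} $x$, a multiset of \emph{arm entries} that are at least
$x$, and a set of \emph{leg entries} that are greater than $x$.

\begin{definition}[\cite{Yel}]
A \emph{hook-valued tableau} of shape $\lambda/\mu$ has a hook in each cell, such that every entry of a
cell is at most every entry of the cell to its right and less than every entry of the cell above it.
The set of these tableaux is $\HVT^n(\lambda/\mu)$.
\end{definition}

Tableaux without arms are set-valued, and tableaux without legs are multiset-valued.

The crystal operators of~\cite{HS} are as follows. Read the columns from left to right. In each column,
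read the hook and leg entries in decreasing order and then the arm entries in weakly increasing order.
Pair letters $i+1$ with later letters $i$ by the usual bracket rule. If every $i$ is paired, then
$f_iT=0$. Otherwise $f_i$ applies the first applicable rule below to the cell of the last unpaired~$i$.
\begin{itemize}
\item[(M)] If the cell above contains $i+1$, delete an arm entry $i$ and add an arm entry $i+1$ to the
cell above.
\item[(S)] If the cell to the right has hook entry $i$, add a leg entry $i+1$ and delete that hook
entry, whose place is taken by the smallest leg entry of its cell.
\item[(N)] Change the $i$ to $i+1$.
\end{itemize}
The partial inverse $e_i$ acts at the first unpaired $i+1$. It simply changes this letter to $i$, unless
the cell below contains $i$ or the cell to the left has a leg entry $i+1$. By~\cite[Theorem~4.6]{HS},
every component of $\HVT^n(\lambda)$ is isomorphic to the crystal $B(\nu)$ of semistandard tableaux of
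some shape~$\nu$.

We use the same rules on skew shapes. Suppose that $\mu$ has $N$ rows. For $T\in\HVT^n(\lambda/\mu)$,
define $\widehat T\in\HVT^{n+N}(\lambda)$ by adding $N$ to every entry and filling row $i$ of $\mu$ with
the letter $i$. This embedding carries $e_i,f_i$ to $e_{i+N},f_{i+N}$.

\subsection{Demazure crystals}

Let $\gamma\in\mathbb Z_{\ge0}^n$ be a rearrangement of $\nu$. Let $\key(\gamma)\in B(\nu)$ be the
tableau whose column $j$ is $\{i\mid\gamma_i\ge j\}$. For $P\in B(\nu)$, let $P_{\ge j}$ consist of the
columns $j,j+1,\dots$ of $P$. There is a unique tableau that is Knuth equivalent to $P_{\ge j}$ and whose
shape is a Young diagram rotated by $180^\circ$. Its last column is column $j$ of the \emph{right key}
$K_+(P)$. By~\cite{LS,Kas} (see also~\cite[Section~2]{Yu}), the \emph{Demazure crystal} of $\gamma$ is
\[
 B_\gamma=\{P\in B(\nu)\mid K_+(P)\le\key(\gamma)\text{ entrywise}\}.
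\]
It contains $\key(\gamma)$, it is closed under the $e_i$, and its character is $\kappa_\gamma$.

A set of hook-valued tableaux is a \emph{disjoint union of Demazure crystals} if its intersection with
each component $X\cong B(\nu)$ is empty or corresponds to some $B_\gamma$.

\subsection{The uncrowding map}

\begin{definition}[{\cite[Definitions~3.2 and~3.33]{PPPS}}]\label{def.bump}
Let $T\in\HVT^n(\lambda)$.
\begin{enumerate}
\item \emph{Leg bumping.} Let $\ell$ be the largest leg entry in the highest row that has one, say in
cell $(r,j)$, and remove it. Let $y$ be the leftmost entry of row $r+1$ with $y>\ell$. Put $\ell$ in the
place of $y$ and make $y$ a leg entry of the same cell. If there is no $y$, put $\ell$ in a new cell at
the end of row $r+1$. If $\ell$ lands in column $j$, the arm entries $\ge\ell$ of $(r,j)$ move to the arm
of $(r+1,j)$.
\item \emph{Arm bumping.} Let $a$ be the largest arm entry in the rightmost column that has one, say in
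cell $(r,j)$, and remove it. Let $y$ be the smallest entry of column $j+1$ with $y\ge a$. Put $a$ in the
place of $y$ and make $y$ an arm entry of the same cell. If there is no $y$, put $a$ in a new cell on top
of column $j+1$. If $a$ lands in row $r$, the leg entries $>a$ of $(r,j)$ move to the leg of $(r,j+1)$.
\end{enumerate}
A \emph{leg insertion} or \emph{arm insertion} repeats the bumping until a new cell is created.
\end{definition}

To \emph{uncrowd} $T$, perform leg insertions until no leg is left, and then arm insertions until no arm
is left. The result is a semistandard tableau $P(T)$, say of shape $\nu$. The \emph{recording tableau}
$Q(T)$ has shape $\nu/\lambda$. It has $\beta_r$ in each cell created by a leg insertion starting in row
$r$, and $\alpha_j$ in each cell created by an arm insertion starting in column $j$. Leg bumping
preserves the number of arm entries in each column. Hence the product $\wt(Q(T))$ of the entries of
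$Q(T)$ is the monomial in $\alpha,\beta$ attached to $T$ in~\eqref{eq.G}.

\begin{example}\label{ex.uncrowd}
Two leg bumpings followed by two arm bumpings give
\[
T=\begin{array}{|l|l|}\cline{1-1}3\\\hline\mc{2\\12}&2\\\hline\end{array}\to
\begin{array}{|l|l|}\cline{1-1}\mc{3\\22}\\\hline1&2\\\hline\end{array}\to
\begin{array}{|l|l|}\cline{1-1}3\\\cline{1-1}22\\\hline1&2\\\hline\end{array}\to
\begin{array}{|l|l|}\cline{1-1}3\\\cline{1-1}2\\\hline1&22\\\hline\end{array}\to
\begin{array}{|l|l|l|}\cline{1-1}3\\\cline{1-1}2\\\hline1&2&2\\\hline\end{array}=P(T).
\]
Here $Q(T)$ has $\beta_1$ in cell $(3,1)$ and $\alpha_1$ in cell $(1,3)$.
\end{example}

\begin{theorem}[{\cite[Proposition~3.12, Theorems~3.14 and~3.38]{PPPS}}]\label{thm.PPPS}
Removing all arms of a hook-valued tableau by arm insertions commutes with $e_i$ and $f_i$, and these
operators preserve the recording tableau. The same holds for legs. Consequently, on each component $X$
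of $\HVT^n(\lambda)$, the tableau $Q(T)$ is constant and $P\colon X\to B(\nu)$ is a crystal isomorphism.
\end{theorem}

By~\cite[Section~4.1]{JKPPS}, uncrowding the arms first gives the same $P(T)$, and the two recording
tableaux differ by tableau switching. Thus our choice of order is only a convenience.

We record two properties of leg bumping. Call $\ell$ and the arm entries that travel with it the
\emph{moved letters}. They are all at least $\ell$.
\begin{itemize}
\item[(L1)] If $y$ exists, then every moved letter is less than $y$.
\item[(L2)] A letter that remains in row $r$ and is less than some moved letter is less than $\ell$.
\end{itemize}
Both are clear if only $\ell$ moves. Otherwise $y$, if it exists, lies directly above $(r,j)$, which
gives (L1). In that case the remaining letters of row $r$ are less than $\ell$ in columns $\le j$, and
are at least every moved letter in columns $>j$. This gives (L2).

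Consider a leg insertion that starts in row $r$ and creates a cell in row $s$. Let
$\ell_r<\dots<\ell_{s-1}$ be the successive leg entries that are bumped. By (L1), the letters moved out
of row $t$, including $\ell_t$, stay in row $t+1$. If the next insertion also starts in row $r$, then by
induction on $t$ its leg entry in row $t$ is less than $\ell_t$ and bumps a letter $\le\ell_t$. So that
insertion ends above row $s$. In a tableau without legs, the arm insertions from column $j$ are ordinary
column insertions of weakly decreasing letters into the columns $>j$, so their new cells move strictly
to the right. It follows that $Q(T)$ determines the order in which its cells were created.

\section{Keys under the uncrowding map}\label{sec.keys}

Keys and bounds are introduced in Section~\ref{sec.bounds}. We treat leg insertion in
Section~\ref{sec.leg} and arm insertion in Section~\ref{sec.arm}. The main theorem is proved in
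Section~\ref{sec.main} and extended to skew shapes in Section~\ref{sec.skew}.

\subsection{Keys and bounds}\label{sec.bounds}

The \emph{word} of a row lists its leg entries in decreasing order, followed by all its other entries in
weakly increasing order. Let $w_t(T)$ be the concatenation of the words of rows $t,t-1,\dots,1$. For
set-valued tableaux this is the reading order of Bandlow and Morse~\cite{BM}. A \emph{chain} in a word
is a strictly decreasing subsequence.

\begin{definition}\label{def.key}
For $t,k\ge0$, let $d_T(t,k)$ be the greatest length of a chain in $w_t(T)$ whose letters are all greater
than $k$. The \emph{key} of $T$ is the sequence of sets
\[
 K_t(T)=\{k\ge1\mid d_T(t,k-1)>d_T(t,k)\},\qquad t=1,2,\dots.
\]
\end{definition}

Write $m_t$ for the number of leg entries in row $t$. Clearly
\begin{equation}\label{eq.steps}
 0\le d_T(t,k)-d_T(t-1,k)\le m_t+1,\qquad 0\le d_T(t,k)-d_T(t,k+1)\le1.
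\end{equation}
So $d_T(t,k)$ is the number of elements of $K_t(T)$ greater than $k$, and the key carries the same
information as $d_T$. In Example~\ref{ex.uncrowd}, we have $w_2(T)=32122$, $K_1(T)=\{1,2\}$ and
$K_2(T)=\{1,2,3\}$.

\begin{definition}
A \emph{bound} for tableaux with leg numbers $(m_t)$ is a sequence $C=(C_1,C_2,\dots)$, where $C_t$ is a
multiset of $m_t+1$ elements of $\{0,1,\dots,n\}$ and $C_t=\{0\}$ for large $t$. If $m_t=0$, we write
$C_t=\{c_t\}$. Let $R_C(t,k)$ be the number of elements of $C_1,\dots,C_t$ greater than $k$, counted with
multiplicity. We write $T\le C$ if
\[
 d_T(t,k)\le R_C(t,k)\qquad\text{for all }t,k\ge0.
\]
\end{definition}

The inequalities for $t$ above the top row of $T$ follow from those for the top row. By
Theorem~\ref{thm.PPPS}, the leg numbers are constant on each component, so we may speak of a bound for a
component.

\begin{remark}
Every key is itself a bound. Indeed, $K_t(T)$ is obtained from $\emptyset$ by reading $w_t(T)$ from left
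to right, where each letter $x$ replaces the largest element $\le x$, or is added if there is none. The
$i$-th largest element then records the largest last letter of a chain of length $i$. This operation
preserves inclusions, so $K_{t-1}(T)\subseteq K_t(T)$. Padding $K_t(T)\setminus K_{t-1}(T)$ with zeros
gives a bound $C$ with $R_C=d_T$.
\end{remark}

From now on, we omit $k$ from the notation whenever it is fixed. Chains are then understood to have all
letters greater than $k$.

\begin{lemma}\label{lem.block}
Let $T\in\HVT^n(\lambda)$ have no legs, and suppose that $\lambda_s=\dots=\lambda_u>0$. Then
\[
 d_T(t)=\max\bigl(d_T(s-1),\ d_T(u)-(u-t)\bigr)\qquad\text{for }s\le t\le u.
\]
In particular, the inequalities $d_T(t)\le R_C(t)$ for $t=s-1$ and $t=u$ imply those in between.
\end{lemma}

\begin{proof}
Let $s\le t<u$. An entry of the last cell of row $t+1$ is greater than all entries of row $t$. If
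$d_T(t)>d_T(t-1)$, then a longest chain in $w_t(T)$ starts in row $t$ and can be extended by this entry.
So the increments of $d_T$ in rows $s,\dots,u$ have the form $0,\dots,0,1,\dots,1$, which gives the
formula. The last claim holds because the increments of $R_C$ are $0$ or $1$.
\end{proof}

The next lemma is a row version of known descriptions of the right key; see Willis~\cite{Willis},
Yu~\cite[Section~3.1]{Yu}, and Lapointe and Pena~\cite{LaPe}.

\begin{lemma}\label{lem.rightkey}
For $P\in B(\nu)$, column $j$ of $K_+(P)$ has exactly $d_P(\nu'_j,k)$ entries greater than $k$.
Consequently, $K_+(P)$ and $d_P$ determine each other.
\end{lemma}

\begin{proof}
In a tableau of rotated shape every row ends in the last column. So the greatest length of a chain is the
number of entries greater than $k$ in that column. This length is a Knuth invariant. It remains to
compare chains in $P_{\ge j}$ with chains in the first $\nu'_j$ rows of $P$, which contain $P_{\ge j}$.
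Given a chain in these rows, replace its letter $x$ in row $r$ by $\max(x,P(r,j))$. The result is a chain
in $P_{\ge j}$ of the same length. The last claim follows from Lemma~\ref{lem.block}.
\end{proof}

We turn a bound into a composition by a parking procedure; compare~\cite[Theorem~21]{RS}.

\begin{definition}\label{def.park}
Let $\nu$ have $h$ rows and let $C=(c_1,c_2,\dots)$ be a bound for tableaux without legs. For
$t=1,\dots,h$, let $p_t$ be the largest integer $\le c_t$ that is not among $p_1,\dots,p_{t-1}$. If all
$p_t$ are positive, let $\gamma(\nu,C)\in\mathbb Z_{\ge0}^n$ have $\nu_t$ in position $p_t$ and zeros
elsewhere. Otherwise $\gamma(\nu,C)$ is undefined, and we set $B_{\gamma(\nu,C)}=\emptyset$ and
$\kappa_{\gamma(\nu,C)}=0$.
\end{definition}

\begin{lemma}\label{lem.park}
We have $\{P\in B(\nu)\mid P\le C\}=B_{\gamma(\nu,C)}$.
\end{lemma}

\begin{proof}
For $t\le h$, put $R^\circ(t,k)=|\{i\le t\mid p_i>k\}|$. We claim that $P\le C$ if and only if
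$d_P\le R^\circ$. One direction follows from $R^\circ\le R_C$. For the other, given $t$ and $k$, take the
largest $k'\ge k$ such that $k+1,\dots,k'$ all occur among $p_1,\dots,p_t$. As $k'+1$ does not occur,
$c_i>k'$ forces $p_i>k'$ for $i\le t$. If $P\le C$, then by~\eqref{eq.steps}
\[
 d_P(t,k)\le R_C(t,k')+k'-k=R^\circ(t,k')+k'-k=R^\circ(t,k).
\]

If some $p_t\le0$, then $R^\circ(t,0)<t=d_P(t,0)$, so no $P$ satisfies the bound. Otherwise let
$\gamma=\gamma(\nu,C)$. Then $R^\circ(\nu'_j,k)$ counts the entries greater than $k$ in column $j$ of
$\key(\gamma)$. By Lemma~\ref{lem.rightkey}, the inequalities for $t=\nu'_1,\nu'_2,\dots$ say that
$K_+(P)\le\key(\gamma)$. By Lemma~\ref{lem.block}, they imply all the others.
\end{proof}

\subsection{Leg insertion}\label{sec.leg}

\begin{lemma}\label{lem.legbump}
Let $\widetilde T$ be obtained from $T$ by a leg bumping from row $r$. Then
$d_{\widetilde T}(t)=d_T(t)$ for all $t\ne r$.
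\end{lemma}

\begin{proof}
This is clear for $t<r$. For $t>r$, it suffices to replace each chain in rows $r+1$ and $r$ of either
tableau by a chain in these rows of the other, with the same length, a weakly smaller first letter and a
weakly larger last letter. Use the notation of Definition~\ref{def.bump}(1). Row $r+1$ has no leg entry
in $T$, and its only leg entry in $\widetilde T$ is $y$, if $y$ exists.

Take a chain in $T$. If it contains no moved letter, it is also a chain in $\widetilde T$. Suppose it
contains a moved letter $z$. Since $z\ge\ell$, it is the first letter of the chain in row $r$, and hence
the only moved one. If a letter $x$ of row $r+1$ precedes it, then $x>\ell$, so $y$ exists and
$x\ge y>z$ by (L1). Replace $x$, if present, by $y$, and take $z$ from row $r+1$. This is a chain in
$\widetilde T$.

Now take a chain in $\widetilde T$. In row $r+1$ it may use the leg entry $y$, and it may use one
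further letter $x$. If it does not use $x$, or if it uses an unmoved $x$ without $y$, then it is a chain
in $T$. There are two other cases.

\smallskip\noindent
\textbf{Case 1:} The letter $x$ is unmoved and $y$ is used. Then $x<y$, so $x\le\ell$ by the choice of
$y$. Replace $x$ by the leg entry $\ell$ in row $r$ of $T$.

\smallskip\noindent
\textbf{Case 2:} The letter $x$ is moved. If the chain has no letter in row $r$, take $x$ from its old
position in row $r$. Otherwise the letter after $x$ is less than $\ell$ by (L2), and we replace $x$ by
the leg entry $\ell\le x$ of $T$.
\end{proof}

\begin{proposition}\label{prop.leg}
Let $T^+$ be obtained from $T$ by a leg insertion that starts in row $r$ and creates a cell in row $s$.
Then
\begin{equation}\label{eq.leg}
 d_T(t)=\begin{cases}
 \max\bigl(d_{T^+}(t),\ d_{T^+}(s)-(s-1-t)\bigr)&\text{if }r\le t<s,\\
 d_{T^+}(t)&\text{otherwise.}
 \end{cases}
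\end{equation}
In particular, $d_{T^+}\le d_T$ and $d_{T^+}(s)=d_T(s-1)$.
\end{proposition}

\begin{proof}
The second case is immediate from Lemma~\ref{lem.legbump}. For $r\le t<s$, let $T_t$ be the tableau just
before $\ell_t$ is bumped from row $t$. The same lemma gives $d_T(t')=d_{T_t}(t')$ for all $t'\ge t$.

In $T_{s-1}$, every letter of row $s$ is at most $\ell_{s-1}$, the first letter of the word of row $s-1$.
So a chain that starts in row $s$ can start with $\ell_{s-1}$ instead. Hence
$d_{T^+}(s)=d_T(s)=d_T(s-1)$.

Let $r\le t<s$. Since $w_t(T^+)$ is a subword of $w_t(T_t)$, we have $d_T(t)\ge d_{T^+}(t)$. Since $T$
has no legs above row $r$, we also have $d_T(t)\ge d_T(s-1)-(s-1-t)$. This proves ``$\ge$''
in~\eqref{eq.leg}.

For the reverse inequality, assume $d_T(t)>d_{T^+}(t)$. Then a longest chain in $w_t(T_t)$ contains a
letter $z$ that is moved out of row $t$. As before, $z$ is its first letter and its only moved letter. In
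$T^+$ the letter $z$ lies in row $t+1$, and $\ell_i$ lies in row $i+1$. By (L1), we may put the $s-1-t$
letters $\ell_{s-1}>\dots>\ell_{t+1}$ in front of the chain. Thus $d_{T^+}(s)\ge d_T(t)+s-1-t$.
\end{proof}

\begin{definition}[Leg rule]\label{def.legrule}
In the setting of Proposition~\ref{prop.leg}, let $C$ be a bound for $T$. Define a bound $C^+$ for $T^+$
as follows. Remove a smallest element from $C_r$ and pass it to row $r+1$. Each row $t=r+1,r+2,\dots$ in
turn receives an element $x$. If $t\ne s$, it keeps $\max(x,c_t)$ and passes $\min(x,c_t)$ to the next
row. Row $s$ keeps $x$ and passes on $c_s$.
\end{definition}

\begin{lemma}\label{lem.legrule}
We have $T\le C$ if and only if $T^+\le C^+$.
\end{lemma}

\begin{proof}
Write $d,d^+,R,R^+$ for $d_T,d_{T^+},R_C,R_{C^+}$, and let $m_r$ refer to $T$. For $t\ge r$, the first $t$
rows of the bound lose one element. For $t<s$ it is a smallest element of $C_r\cup\dots\cup C_t$, and for
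$t\ge s$ it is $\min(c_s,\dots,c_t)$. Hence
\[
 R^+(t)=\begin{cases}
 R(t)&\text{if }t<r,\\
 \min\bigl(R(t),\ R(r-1)+m_r+t-r\bigr)&\text{if }r\le t<s,\\
 \min\bigl(R(t),\ R(s-1)+t-s\bigr)&\text{if }t\ge s.
 \end{cases}
\]

Suppose $d\le R$. Then $d^+\le R$. The tableau $T^+$ has $m_r-1$ leg entries in row $r$ and none above.
So~\eqref{eq.steps} gives $d^+(t)\le R(r-1)+m_r+t-r$ for $t\ge r$. For $t\ge s$ it gives
$d^+(t)\le d^+(s)+t-s\le R(s-1)+t-s$, because $d^+(s)=d(s-1)$. Thus $d^+\le R^+$.

Suppose $d^+\le R^+$. Then $d^+\le R$, and for $r\le t<s$ we have
\[
 d^+(s)-(s-1-t)\le R(s-1)-(s-1-t)\le R(t).
\]
By~\eqref{eq.leg}, we get $d\le R$.
\end{proof}

\subsection{Arm insertion}\label{sec.arm}

Since the legs are removed first, we only need tableaux without legs. A chain then has at most one letter
in each row.

\begin{lemma}\label{lem.armbump}
Let $T$ have no legs, and let $\widetilde T$ be obtained by an arm bumping that moves $a$ from $(r,j)$ to
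$(\tilde r,j+1)$. Then $d_{\widetilde T}(t)=d_T(t)$ for $t<\tilde r$ and for $t\ge r$. If no cell is
created, this holds for all $t$.
\end{lemma}

\begin{proof}
By semistandardness, $\tilde r\le r$. The only change in the words of the rows is that $a$ passes from
row $r$ to row $\tilde r$. So we may assume $\tilde r<r$ and $t\ge\tilde r$.

Take a chain in $w_t(T)$ that uses $a$. If $a$ is its last letter, or the next letter lies below row
$\tilde r$, then it is also a chain in $w_t(\widetilde T)$. Otherwise the next letter $x<a$ lies in one
of the rows $\tilde r,\dots,r-1$. All entries of these rows in columns $>j$ are at least $a$, so $x$ lies
in a column $\le j$. Then $x$ is less than the hook entry of $(r,j)$, which can replace $a$. Hence
$d_T(t)\le d_{\widetilde T}(t)$.

Take a chain in $w_t(\widetilde T)$ that uses $a$. Suppose that $a$ is immediately preceded by a letter
$x$ in a row $\le r$. The entries in rows $\le r$ and columns $\le j$ are at most $a$, so $x$ lies in a
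column $>j$, above row $\tilde r$. Thus $(\tilde r,j+1)$ is a cell of $T$, and its entry $y$ satisfies
$x>y\ge a$. Replace $a$ by $y$. Suppose there is no such $x$. If $t\ge r$, take $a$ from its old position
in row $r$. If $t<r$, then $a$ is the first letter of the chain, and $y$ can replace it provided that no
cell is created.
\end{proof}

\begin{proposition}\label{prop.arm}
Let $T$ have no legs, and let $T^+$ be obtained by an arm insertion that creates the cell $(s,j)$. Let
$s,\dots,u$ be the rows of $T$ of length $j-1$. Then
\begin{equation}\label{eq.arm}
 d_T(t)=\begin{cases}
 \max\bigl(d_{T^+}(s-1),\ d_{T^+}(u)-(u-t)\bigr)&\text{if }s\le t<u,\\
 d_{T^+}(t)&\text{otherwise.}
 \end{cases}
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem.armbump}, only the last bumping can change $d$. It moves a letter from a row $r\le u$
to row $s$, which gives the second case. The first then follows from Lemma~\ref{lem.block}.
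\end{proof}

\begin{definition}[Arm rule]\label{def.armrule}
In the setting of Proposition~\ref{prop.arm}, let $C$ be a bound for $T$. Define $C^+$ by sorting
$c_s,\dots,c_u$ into weakly decreasing order.
\end{definition}

\begin{lemma}\label{lem.armrule}
We have $T\le C$ if and only if $T^+\le C^+$.
\end{lemma}

\begin{proof}
Outside the range $s\le t<u$, the inequalities for $T$ and for $T^+$ are the same. For each tableau, they
imply the inequalities inside this range. For $T$ this follows from~\eqref{eq.arm}, since the increments
of $R_C$ are $0$ or $1$. For $T^+$ it follows from~\eqref{eq.steps} and
\[
 R_{C^+}(t)=\min\bigl(R_C(u),\ R_C(s-1)+t-s+1\bigr)\qquad\text{for }s\le t\le u.\qedhere
\]
\end{proof}

\subsection{The main theorem}\label{sec.main}

Let $X$ be a component of $\HVT^n(\lambda)$ with recording tableau $Q$, and let $C$ be a bound for $X$.
Define $C^Q$ by going through the cells of $Q$ in their order of creation, applying the leg rule for each
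entry $\beta_r$ and the arm rule for each entry $\alpha_j$. The result depends only on $C$ and $Q$.

\begin{theorem}\label{thm.main}
Let $X$ be a component of $\HVT^n(\lambda)$ with recording tableau $Q$ of shape $\nu/\lambda$.
\begin{enumerate}
\item The key of $T\in X$ is determined by $Q$ and $K_+(P(T))$, by means of~\eqref{eq.leg}
and~\eqref{eq.arm}.
\item For every bound $C$ for $X$, the crystal isomorphism $P\colon X\to B(\nu)$ restricts to a bijection
\[
 \{T\in X\mid T\le C\}\longrightarrow B_{\gamma(\nu,C^Q)}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem.rightkey}, $K_+(P(T))$ determines $d_{P(T)}$. Propositions~\ref{prop.arm}
and~\ref{prop.leg} recover $d_T$ from it, one insertion at a time, and the indices $r,s,u$ that they
involve are read from $Q$. This proves (1).

By Lemmas~\ref{lem.legrule} and~\ref{lem.armrule}, we have $T\le C$ if and only if $P(T)\le C^Q$. By
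Lemma~\ref{lem.park}, this means that $P(T)\in B_{\gamma(\nu,C^Q)}$. As $P\colon X\to B(\nu)$ is a
bijection by Theorem~\ref{thm.PPPS}, part (2) follows.
\end{proof}

Part (1) shows in particular that the tableaux with a given key form a union of Demazure atoms, the
fibers of $K_+$. If all elements of $C$ in the rows of $\lambda$ equal $n$, the two sets in (2) are $X$
and $B(\nu)$, and we are back in the situation of Theorem~\ref{thm.PPPS}.

\subsection{Skew shapes}\label{sec.skew}

Let $T\in\HVT^n(\lambda/\mu)$. The cells of $\mu$ in $\widehat T$ have no arms or legs, and their letters
are too small to be bumped. Hence $P(\widehat T)=\widehat P$ for a semistandard tableau $P$ of some shape
$\nu/\mu$. We set $P(T)=P$ and $Q(T)=Q(\widehat T)$.

Since $d_T(t,k)=d_{\widehat T}(t,k+N)$, formulas~\eqref{eq.leg} and~\eqref{eq.arm} remain valid, with
row lengths measured in the outer shape. The proofs of Lemmas~\ref{lem.legrule} and~\ref{lem.armrule} use
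only these formulas and~\eqref{eq.steps}. Therefore, for skew shapes too,
\begin{equation}\label{eq.skew}
 T\le C\quad\Longleftrightarrow\quad P(T)\le C^{Q(T)}.
\end{equation}
It remains to carry a bound through rectification.

\begin{definition}[Rectification rule]
Let $P$ be a skew semistandard tableau with a bound $C$. Compute its rectification $\rect(P)$ by column
inserting the rows $1,2,\dots$ of $P$, each from right to left, into the empty tableau. Whenever a letter
from row $t$ creates a cell in column $j$, take the rows $i\le t$ that had length $j-1$ just before, and
sort their elements $c_i$ into weakly decreasing order. Call the final bound $C^{\rect}$.
\end{definition}

\begin{lemma}\label{lem.rect}
We have $P\le C$ if and only if $\rect(P)\le C^{\rect}$.
\end{lemma}

\begin{proof}
Suppose that inserting a letter $a$ from row $t$ turns the tableau $S$ into $S^+$ and the bound $D$ into
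$D^+$. Both tableaux are insertion tableaux of suffixes of $w_t(P)$. So they have at most $t$ rows, and
$d_S(t)\le d_{S^+}(t)$. Only the first $t$ elements of the bound have been permuted so far, so
$R_D(t)=R_{D^+}(t)=R_C(t)$. We claim that
\begin{equation}\label{eq.rect}
 S^+\le D^+\quad\Longleftrightarrow\quad S\le D\ \text{ and }\ d_{S^+}(t,k)\le R_C(t,k)\text{ for all }k.
\end{equation}

\smallskip\noindent
\textbf{Case 1:} The letter $a$ bumps a letter $y$ in the first column. Let $S^\circ$ be $S$ with the
cell of $y$ replaced by the hook with hook entry $a$ and arm entry $y$. All letters in higher rows exceed
$y$, so $y$ can replace $a$ in any chain, and $d_{S^\circ}=d_S$. The rest of the column insertion is an
arm insertion from $S^\circ$ to $S^+$. By Lemma~\ref{lem.armrule}, the conditions $S\le D$ and
$S^+\le D^+$ are equivalent, and the latter includes the last inequality in~\eqref{eq.rect}.

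\smallskip\noindent
\textbf{Case 2:} The letter $a$ forms a new row $s\le t$. The inequalities for $S^+$ in the rows below $s$
say that $S\le D$. Given these, $d_{S^+}(s)\le R_D(s-1)+1$ holds automatically. Now~\eqref{eq.rect}
follows from $R_{D^+}(s)=\min(R_D(s-1)+1,R_C(t))$ and $d_{S^+}(s)=d_{S^+}(t)$.

\smallskip
Let $S_t$ and $D_t$ be the tableau and bound after all of row $t$ is inserted. Then $d_{S_t}(t)=d_P(t)$ by
Knuth invariance. By~\eqref{eq.rect} and the monotonicity of $d_S(t)$, we have $S_t\le D_t$ if and only if
$S_{t-1}\le D_{t-1}$ and $d_P(t,k)\le R_C(t,k)$ for all $k$. The lemma follows by induction on $t$.
\end{proof}

\begin{theorem}\label{thm.skew}
Let $X$ be a component of $\HVT^n(\lambda/\mu)$ with recording tableau $Q$ and highest weight $\eta$. For
every bound $C$ for $X$, the map $T\mapsto\rect(P(T))$ is a crystal isomorphism $X\to B(\eta)$ that
restricts to a bijection
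\[
 \{T\in X\mid T\le C\}\longrightarrow B_{\gamma(X,C)},\qquad\text{where }
 \gamma(X,C)=\gamma\bigl(\eta,(C^Q)^{\rect}\bigr).
\]
\end{theorem}

\begin{proof}
Theorem~\ref{thm.PPPS}, applied to $\widehat T$, shows that $Q(T)$ is constant on $X$ and that $P$ maps $X$
isomorphically onto a component of the crystal of semistandard tableaux of shape $\nu/\mu$. Column
insertion maps such a component isomorphically onto $B(\eta)$, and its recording tableau is constant on
the component. So $(C^Q)^{\rect}$ is the same for all $T\in X$. Now apply~\eqref{eq.skew},
Lemma~\ref{lem.rect} and Lemma~\ref{lem.park}.
\end{proof}

\section{Applications}\label{sec.app}

\subsection{Flagged canonical Grothendieck polynomials}

Let $\lambda$ have $h$ rows and let $1\le b_1\le\dots\le b_h\le n$. Let $\HVT(\lambda/\mu,b)$ be the set
of tableaux in~\eqref{eq.G}. For a component with leg numbers $(m_t)$, let $C^b$ be the bound in which
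$C^b_t$ consists of $m_t+1$ copies of $b_t$ for $t\le h$, and $C^b_t=\{0\}$ for $t>h$.

\begin{corollary}\label{cor.flag}
The set $\HVT(\lambda/\mu,b)$ is a disjoint union of Demazure crystals, and
\[
 G^b_{\lambda/\mu}(x;\alpha,\beta)=\sum_X\wt(Q_X)\,\kappa_{\gamma(X,C^b)}.
\]
Here $X$ runs over the components of $\HVT^n(\lambda/\mu)$ and $Q_X$ is the recording tableau of $X$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm.skew}, it suffices to show that $T\in\HVT(\lambda/\mu,b)$ if and only if $T\le C^b$.
If $T\le C^b$, then $d_T(t,b_t)=0$, so row $t$ has no entry greater than $b_t$. Conversely, let $T$ obey
the flag. A chain of letters greater than $k$ uses only rows $t$ with $b_t>k$, and at most $m_t+1$ letters
from each. Hence $T\le C^b$.
\end{proof}

For straight shapes, Theorem~\ref{thm.main} allows us to omit the rectification rule. The sum then runs
over the recording tableaux, which are characterized in~\cite{JKPPS}.

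\begin{example}
Let $\lambda=(2,1)$, $b=(2,3)$ and $n=3$. Three components have $\wt(Q)=\alpha_1\beta_1$. For each of them
$C^b=(\{2,2\},\{3\},\{0\},\dots)$, and the rules give the following.
\[
\begin{array}{c|c|c|c|c}
\text{cell of }\beta_1&\text{cell of }\alpha_1&\nu&(C^b)^Q\text{ on the rows of }\nu&\gamma\\\hline
(2,2)&(1,3)&(3,2)&2,2&(2,3,0)\\
(3,1)&(1,3)&(3,1,1)&2,3,2&(1,3,1)\\
(3,1)&(2,2)&(2,2,1)&2,3,2&(1,2,2)
\end{array}
\]
So the coefficient of $\alpha_1\beta_1$ in $G^b_\lambda$ is $\kappa_{230}+\kappa_{131}+\kappa_{122}$. It
accounts for $2+3+3$ tableaux, and the tableau of Example~\ref{ex.uncrowd} is in the second group.

For $\lambda=(1,1)$ and $b=(1,3)$, a single arm entry creates the cell $(1,2)$. The arm rule turns $1,3$
into $3,1$, so the coefficient of $\alpha_1$ is $\kappa_{102}$. Thus the rules lead out of the class of
flags even when we start with a flag.
\end{example}

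The polynomials of~\cite{HJKSS} also allow lower flags. An \emph{opposite Demazure crystal} is the image
of a Demazure crystal under the Lusztig involution of $B(\eta)$, which exchanges $e_i$ and $f_{n-i}$.

\begin{corollary}
Let $1\le g_1\le\dots\le g_h\le n$. In each component of $\HVT^n(\lambda/\mu)$, the set of tableaux whose
entries in row $t$ lie between $g_t$ and $b_t$ is empty or the intersection of a Demazure crystal with an
opposite Demazure crystal.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor.flag}, we only need to treat the lower flag. Remove all arms of $T$ by arm
insertions, keeping the legs. By Theorem~\ref{thm.PPPS} applied to $\widehat T$, this maps the component
isomorphically onto a component of skew set-valued tableaux. An arm bumping moves letters to weakly lower
rows and never increases the hook entry of an existing cell. So $T$ obeys the lower flag if and only if
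its image does.

Now rotate the set-valued tableaux by $180^\circ$ and replace each letter $x$ by $n+1-x$. On set-valued
tableaux only the rules (S) and (N) occur, and this operation exchanges $e_i$ and $f_{n-i}$. It turns the
lower flag into an upper flag, to which Corollary~\ref{cor.flag} applies.
\end{proof}

\subsection{Lascoux polynomials}

A \emph{selection} of $T$ is a semistandard tableau obtained by keeping one entry in each cell. For a
rearrangement $\gamma\in\mathbb Z_{\ge0}^n$ of $\lambda$, let
\[
 Y_\gamma=\{T\in\HVT^n(\lambda)\mid\text{every selection of $T$ lies in }B_\gamma\}.
\]
The set-valued tableaux in $Y_\gamma$ are those whose key in the sense of Yu is at most $\key(\gamma)$,
and their generating function is the Lascoux polynomial of $\gamma$~\cite[Section~3.2]{Yu}. In our terms,
that key allows a chain only one letter from each row, even if the row has legs. Yu notes that it is not
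compatible with the crystal of~\cite{MPS}. We determine exactly which sets $Y_\gamma$ are affected. Say
that $\gamma$ \emph{avoids} $102$ if there are no $i<j<l$ with $\gamma_j<\gamma_i<\gamma_l$.

\begin{theorem}\label{thm.lascoux}
Let $\gamma\in\mathbb Z_{\ge0}^n$.
\begin{enumerate}
\item The multiset-valued tableaux in $Y_\gamma$ form a disjoint union of Demazure crystals.
\item The set $Y_\gamma$ is a disjoint union of Demazure crystals if and only if $\gamma$ avoids $102$.
The same holds for the set-valued tableaux in $Y_\gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
List the positions of the nonzero parts of $\gamma$ as $p_1,\dots,p_h$, with $\gamma_{p_t}=\lambda_t$.
Among the positions of equal parts, first list those to the left of some larger part, from right to left,
and then the others, from left to right.

For (1), let $C=(p_1,\dots,p_h,0,\dots)$, so that $\gamma(\lambda,C)=\gamma$. If $T$ has no legs, then $d_T$
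is the maximum of $d_P$ over the selections $P$ of $T$. By Lemma~\ref{lem.park}, $T\in Y_\gamma$ if and only
if $T\le C$. Now apply Theorem~\ref{thm.main}.

For (2), first let $\gamma$ avoid $102$. We use the known link between pattern avoidance and flags;
compare~\cite{RS,PS}. Put $b_t=\max(p_1,\dots,p_t)$. If $p_t<b_t$, then $\gamma_{b_t}>\gamma_{p_t}$ by our
ordering. Any $j$ with $p_t<j<b_t$ then has $\gamma_j\ge\gamma_{p_t}$ by pattern avoidance, so $j$ is listed
before $p_t$. Thus Definition~\ref{def.park}, applied to $b$, produces $p_1,\dots,p_h$. Hence $B_\gamma$ is
the set of semistandard tableaux obeying the flag $b$, and $Y_\gamma=\HVT(\lambda,b)$. Now apply
Corollary~\ref{cor.flag}.

Conversely, let $i<j<l$ with $q=\gamma_j<p=\gamma_i<\gamma_l$. We construct a set-valued $T\in Y_\gamma$
with $0\ne e_jT\notin Y_\gamma$. This suffices, as Demazure crystals are closed under $e_j$.

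If $\gamma_{j+1}>p$, let $\delta=\gamma$. Otherwise obtain $\delta$ by exchanging the parts in positions
$j+1$ and $l$. In both cases $\delta_{j+1}>p$, and $K=\key(\delta)$ lies in $B_\gamma$ because
$K\le\key(\gamma)$. The columns $1,\dots,q$ of $K$ contain both $j$ and $j+1$. The columns
$q+1,\dots,\delta_{j+1}$ contain $j+1$ but not $j$, and repeated application of $e_j$ changes these letters
to $j$ from left to right. So the tableaux $e_j^{p-q-1}K$ and $e_j^{p-q}K$ lie in $B_\gamma$ and differ in a
single cell, in column $p$. Let $T$ be the set-valued tableau with exactly these two selections. Then
$T\in Y_\gamma$, and the special cell contains $\{j,j+1\}$.

The first unpaired $j+1$ of $T$ is in column $p+1$. It lies in a lower row than the special cell, because
the columns of $K$ are nested and $i$ occurs in column $p$ but not in column $p+1$. So $e_j$ just changes it
to $j$. Let $P$ be the selection of $e_jT$ that keeps $j+1$ in the special cell. The entries $\ge j$ of
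column $p$, followed by the new $j$, form a chain. Therefore
\[
 d_P(\lambda'_p,j-1)\ge1+|\{v\ge j\mid\delta_v\ge p\}|=1+|\{v\ge j\mid\gamma_v\ge p\}|.
\]
By Lemma~\ref{lem.rightkey}, $P\notin B_\gamma$. Hence $e_jT\notin Y_\gamma$.
\end{proof}

\begin{remark}
No other crystal structure can make the set-valued tableaux in $Y_\gamma$ a disjoint union of Demazure
crystals for all $\gamma$, since Lascoux polynomials are not always key
positive~\cite[Section~3.2]{RY}. So a theorem that holds for all bounds, such as Theorem~\ref{thm.main},
requires a key different from that of~\cite{Yu}.
\end{remark}

\end{document}
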